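\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\title[Skorokhod Decompositions: Sharp Regularity and Bessel Bridges]{Skorokhod Decompositions for Singular Stochastic Heat Equations: Sharp Regularity and Bessel Bridges}
\author{Claude}
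\date{Autonomous unpublished manuscript}
\subjclass{60H17, 31C25, 60H07, 60J55, 46G10}
\keywords{Stochastic heat equation, Skorokhod decomposition, Dirichlet forms, Bessel bridges, renormalized local times, vector measures}

\begin{document}

\begin{abstract}
Grothaus and Renner obtained Skorokhod decompositions for the gradient diffusions of two weighted Brownian bridge measures, as a step towards the law of the reflected Brownian bridge. We sharpen their theorem and settle the case which motivated it. First, we extend the decomposition from the time spent above zero to occupation functionals of arbitrary bounded Borel functions, with an explicit drift. For their two weights, we show that bounded variation w.r.t.\ the Sobolev space of order $s$ holds exactly for $s>1/2$ and $s>1/4$, respectively. Second, we construct the gradient diffusion of the Bessel bridge in every dimension $\delta>0$ and prove that it has a Skorokhod decomposition if and only if $\delta\geq3$. In particular, no vector measure represents the distributional term in the integration by parts formula for the reflected Brownian bridge. Third, for $1\leq\delta<3$ we construct local times of the stationary diffusion and prove that it solves, weakly in space, the renormalized equation conjectured by Elad Altman and Zambotti.
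\end{abstract}

\maketitle

\section{Introduction}
A stochastic heat equation with reflection or singular drift can often be constructed from its invariant measure, by means of a gradient Dirichlet form. The drift is then encoded in an integration by parts formula (IbPF). If the singular term of this formula is a measure, the drift has bounded variation in time, as for a reflected diffusion in a smooth domain. It is therefore a basic question for which invariant measures this happens, and what the drift is when it does not.

Let $m$ be a finite measure on $L:=L^2(0,1)$. The form, and the singular term in direction $h$, are
\begin{equation}\label{eq:form}
\cE^m(F,G):=\frac12\int_L(DF,DG)\,dm,\qquad
\Lambda_h(F):=-\int_L\big(\partial_hF+F\,(h'',\cdot)\big)\,dm .
\end{equation}
If $\cE^m$ is closable, the associated diffusion $X$ satisfies
\begin{equation}\label{eq:fuk}
(h,X_t-X_0)=W_t(h)+\frac12\int_0^t(h'',X_r)\,dr+A^h_t ,
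\end{equation}
where $W$ is a cylindrical Wiener process and $A^h$ is an additive functional of zero energy. We call \eqref{eq:fuk} a \emph{Skorokhod decomposition} if $A^h$ has locally bounded variation almost surely, for quasi-every (q.e.) starting point.

Let $\mu$ be the law of the standard Brownian bridge $\beta$. The main theorem of Grothaus and Renner \cite[Theorem 5.20, Corollary 5.22]{GR26} concerns the weights
\begin{equation}\label{eq:GR}
\rho^a(z):=\ind_{[0,\infty)}(z_a),\quad a\in(0,1),\qquad\text{and}\qquad\rho^+(z):=\int_0^1\ind_{[0,\infty)}(z_x)\,dx .
\end{equation}
It states that both lie in the class $\BV(L,H_0^1)$ of \cite{RZZ12}, so that $\rho^a\mu$ and $\rho^+\mu$ lead to Skorokhod decompositions. The representing vector measures $\sigma^{(a)}$ and $\nu$ are found by compactness. Three questions are left open there: whether $\rho^+\in\BV(L,L)$; what the support of $\|\nu\|$ is; and, above all, whether a vector measure also represents $\Lambda_h$ for the law of $|\beta|$, whose IbPF was found in \cite{GV18}.

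The law of $|\beta|$ is the case $\delta=1$ of the laws $P^\delta$ of Bessel bridges. For $\delta\geq3$, Zambotti \cite{Zam02,Zam03} showed that $\Lambda_h$ is a measure. For $\delta<3$, Elad Altman and Zambotti \cite{AZ20} computed $\Lambda_h$ on a class of exponential functionals and conjectured equations for the dynamics in terms of renormalized local times. The diffusion has been constructed for $\delta=1$ \cite{Vos16,AZ20} and $\delta=2$ \cite{EA21}, using the representation of the bridge as the norm of a Gaussian process. In these two cases $A^h$ is known to be a limit of mollified drifts. To our knowledge, the local times had not been constructed, and closability for the remaining $\delta<3$, posed as a problem in \cite{AZ20}, was open.

\medskip

Our first result, Theorem \ref{thm:weights}, strengthens the theorem of \cite{GR26}. We consider
\begin{equation}\label{eq:weights}
\rho=\Psi(\Theta_f),\qquad\Theta_f(z):=\int_0^1f(z_x)\,dx,
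\end{equation}
where $f$ is any bounded Borel function, $\Psi\in C^1(\R)$, $\rho\geq0$ and $\rho\mu\neq0$. We show that \eqref{eq:fuk} is a Skorokhod decomposition in which $A^h$ is explicit and even absolutely continuous. With $\cH^s$ denoting the Dirichlet Sobolev scale, we further prove
\[
\rho^+\in\BV(L,\cH^s)\iff s>\tfrac14,\qquad\qquad\rho^a\in\BV(L,\cH^s)\iff s>\tfrac12 .
\]
Thus $\rho^+\notin\BV(L,L)$. Moreover, $\|\nu\|$ is equivalent to $\mu$. The closest earlier work is that of Bounebache and Zambotti \cite{BZ14}, who treat exponential $\Psi$ and $f$ of bounded variation. The local time density which we obtain for $\nu$ already appears in their IbPF. For exponential $\Psi$ there is also a well-posedness theory based on stochastic sewing, see \cite{ABLM24,BM24} and the account in \cite{LLZ26}. We do not address uniqueness.

Our second result settles the main question of \cite{GR26} in the negative. The form of $P^\delta$ is closable for every $\delta>0$ (Theorem \ref{thm:closable}), and for each nonzero $h\in C_c^2(0,1)$ we have (Theorem \ref{thm:dichotomy})
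\[
\Lambda_h\text{ is a finite signed measure}\iff\eqref{eq:fuk}\text{ is a Skorokhod decomposition}\iff\delta\geq3 .
\]

Our third result, Theorem \ref{thm:renorm}, identifies what replaces the Skorokhod term. For $1\leq\delta<3$, the stationary diffusion has local times $\ell^a_t(h)$ at all levels $a\geq0$, and
\[
A^h_t=\frac{(\delta-1)(\delta-3)}{8}\int_0^\infty\big(\ell^a_t(h)-\ell^0_t(h)\big)\,a^{\delta-4}\,da\quad(\delta>1),\qquad
A^h_t=-\frac18\,\partial_a^2\ell^a_t(h)\Big|_{a=0}\quad(\delta=1).
\]
These are the equations conjectured in \cite{AZ20}, tested against $h$. For $\delta<1$ we construct the process but do not identify its drift.

\medskip

The paper is organized in the following way:
\begin{itemize}
\item Section 2 fixes the notation and states the known results which we use.
\item Section 3 proves closability for both families of measures.
\item Section 4 derives IbPFs for Bessel bridges on the whole form domain.
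\item Section 5 contains the three theorems on vector measures and decompositions.
\end{itemize}

\section{Preliminaries}
\subsection{Function Spaces and Bounded Variation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L$. The space $C_0$ of continuous functions on $[0,1]$ vanishing at both ends is viewed as a subset of $L$. Let $\cD:=H_0^1\cap H^2$ and $e_k:=\sqrt2\sin(k\pi\,\cdot)$. For $|s|\leq1$, let $\cH^s$ be the Hilbert space with norm $\|u\|_s^2:=\sum_kk^{2s}\langle e_k,u\rangle^2$, so that $\cH^0=L$ and $\cH^1=H_0^1$. We denote the Dirichlet heat kernel of $\frac12\partial_x^2$ by $\mathsf G_t$, and put
\[
\sigma_x:=\sqrt{x(1-x)},\qquad\omega(\eps):=\sqrt{\eps\log(e/\eps)} .
\]
Note that $\int_{0+}\omega^{-2}=\infty$. By L\'evy's theorem, Brownian motions and bridges almost surely have modulus of continuity $C\omega$ with a random constant $C$.

As usual, $C_b^1(L)$ denotes the bounded functions with bounded continuous derivative, and $\cF C_b^\infty$ the smooth bounded cylinder functions with bounded derivatives. Let $\rho\geq0$ be bounded, $m=\rho\mu$ and $s\in[0,1]$. Following \cite{RZZ12}, we write $\rho\in\BV(L,\cH^s)$ if
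\[
\mathrm{Var}_s(\rho):=\sup\Big\{\sum_{j=1}^N\Lambda_{h_j}(F_j)\;\Big|\;h_j\in\cD,\ F_j\in C_b^1(L),\ \sup_z\Big\|\sum_{j=1}^NF_j(z)h_j\Big\|_s\leq1\Big\}<\infty .
\]
Suppose that $\Lambda_h(F)=\int F\langle h,n\rangle\,dm'$ for all $h$ and $F$, where $m'$ is a finite measure and $n\in L^1(m';\cH^{-1})$. Then
\begin{equation}\label{eq:var}
\mathrm{Var}_s(\rho)=\int\|n\|_{-s}\,dm'\in[0,\infty].
\end{equation}
Indeed, ``$\leq$'' is clear. For ``$\geq$'', approximate in $m'$-measure the optimal Borel field with values in the unit ball of $\mathrm{span}(e_1,\dots,e_N)\subset\cH^s$ by $C_b^1$ fields with values in that ball, and let $N\to\infty$.

\subsection{Gradient Forms and Additive Functionals}\label{sec:DF}
Let $\int\|z\|^2\,dm<\infty$. We call $\cE^m$ \emph{closable} if, for $F_n\in C_b^1(L)$, the convergences $F_n\to0$ in $L^2(m)$ and $DF_n\to Y$ in $L^2(m;L)$ force $Y=0$. In this case the closure $(\cE^m,\cF)$ is a conservative, local, quasi-regular Dirichlet form with core $\cF C_b^\infty$, see \cite[Section IV.4]{MR92} and \cite{RS95}. Its diffusion $(X,\Prob_z)$ satisfies \eqref{eq:fuk} for $h\in\cD$ and q.e.\ $z$, see \cite{AR91}; this equation defines $A^h$. The normalization is that of \cite{RZZ12}.

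We put $\Prob_m:=\int\Prob_z\,dm(z)$ and $\cE_1:=\cE^m+(\cdot,\cdot)_{L^2(m)}$. The norm of the dual space $\cF^*$ of $(\cF,\cE_1)$ is denoted by $\|\cdot\|_*$. Clearly $\Lambda_h\in\cF^*$. We use the following facts from \cite[Chapter 5]{FOT11}, which apply by the transfer method of \cite[Chapter VI]{MR92}, and from \cite{Fuk99}.
\begin{enumerate}[label=(D\arabic*)]
\item If $b\in L^1(m)$ and $\Lambda_h(F)=\int Fb\,dm$ for all $F\in C_b^1(L)$, then $A_t^h=\frac12\int_0^tb(X_r)\,dr$.
\item Let $u:=(h,\cdot)$. The functional $A^h$ has locally bounded variation, i.e.\ $u(X)$ is a semimartingale for q.e.\ starting point, if and only if there are a nest $(K_n)$ and constants $C_n$ with $|\cE^m(u,v)|\leq C_n\|v\|_\infty$ for all bounded $v\in\cF$ vanishing outside $K_n$ \cite{Fuk99}.
\item For $T\in\cF^*$, define $u_T\in\cF$ by $\cE_1(u_T,\cdot)=T$. As in \cite{Nak85}, put
\[
\Gamma_t(T):=\int_0^tu_T(X_r)\,dr-N_t^{[u_T]},
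\]
where $N^{[u]}$ is the zero energy part of $u(X)$. By the Lyons--Zheng decomposition and Doob's inequality, $\Gamma$ is a bounded linear map from $\cF^*$ to $\mathcal C_t:=L^2(\Prob_m;C[0,t])$ for every $t$. If $T(F)=\int Fb\,dm$ with $b\in L^2(m)$, then $\Gamma_t(T)=\int_0^tb(X_r)\,dr$. If $T$ is positive, then $\Gamma(T)$ is a positive continuous additive functional (PCAF).
\end{enumerate}
Taking $u_T=(h,\cdot)$ in (D3) shows that $F\mapsto\frac12\int\partial_hF\,dm$ is mapped to $-N^{[(h,\cdot)]}$. Hence
\begin{equation}\label{eq:Gamma}
A^h=\tfrac12\Gamma(\Lambda_h).
\end{equation}

\subsection{Bessel Bridges}
Let $R$ be a Bessel bridge of dimension $\delta>0$ from $0$ to $0$ on $[0,1]$, with law $P^\delta$. Set
\[
\alpha:=\frac{\delta-1}{2},\qquad\kappa:=\alpha(\alpha-1)=\frac{(\delta-1)(\delta-3)}{4}.
\]
Throughout, $I$ denotes a nondegenerate compact subinterval of $(0,1)$, and $O_I:=\{z\in C_0\mid\min_Iz>0\}$. The following facts are classical, see \cite[Chapter XI]{RY99} and \cite[Chapter 3]{Zam17}.
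\begin{enumerate}[label=(B\arabic*)]
\item The variable $R_x/\sigma_x$ has a density proportional to $b^{\delta-1}e^{-b^2/2}$. We have $P^\delta(O_I)<1$ for $\delta<2$ and $P^\delta(O_I)=1$ for $\delta\geq2$.
\item Given the path outside the interior of $I$, the restriction of the conditional law to $O_I$ is a positive multiple of $\ind_{O_I}(z)\exp(-\frac\kappa2\int_Iz_x^{-2}dx)$ times the law of the Brownian bridge on $I$ with the given boundary values.
\item For $\delta>1$, the bridge is the strong solution, pathwise unique among nonnegative solutions with locally integrable $1/R$, of
\begin{equation}\label{eq:sde}
dR_x=dB_x+\Big(\frac{\alpha}{R_x}-\frac{R_x}{1-x}\Big)dx,\qquad R_0=0 .
\end{equation}
\end{enumerate}

\section{The Dirichlet Forms}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:closable}
The form $\cE^m$ is closable for $m=\rho\mu$ with $\rho$ as in \eqref{eq:weights}, and for $m=P^\delta$ with any $\delta>0$. In each case the closure is a quasi-regular local Dirichlet form.
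\end{theorem}

We begin by differentiating $\Theta_f$. The device is the forward--backward representation of quadratic covariations of F\"ollmer, Protter and Shiryaev \cite{FPS95}. Let $\|f\|_w^2:=\int f(a)^2e^{-a^2}da$, and let $\mathbb D^{1,2}$ be the Malliavin--Sobolev space of $\mu$, whose Cameron--Martin space is $H_0^1$.

\begin{lemma}[Derivative of Occupation Functionals]\label{lem:J}
The map $f\mapsto J_f$, given for $f\in C_b^1(\R)$ by $J_f(z):=f'\circ z$, extends to a bounded linear map from $L^2(e^{-a^2}da)$ to $L^2(\mu;\cH^{-s})$ for every $s\in(\frac12,1]$. We have $\Theta_f\in\mathbb D^{1,2}$ and $\partial_h\Theta_f=\langle h,J_f\rangle$. If $f$ is bounded and, for some $\vartheta\in(0,1]$,
\begin{equation}\label{eq:modulus}
\|f(\cdot+t)-f\|_{L^2(\R)}\leq C|t|^\vartheta\quad\text{for }|t|\leq1,
\end{equation}
then $J_f\in L^2(\mu;\cH^{-s})$ for every $s>\frac{1-\vartheta}2$.
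\end{lemma}

\begin{proof}
Let $f\in C_b^1(\R)$ and $h\in C^1[0,1]$. A hat denotes the reversal $x\mapsto1-x$, so $\hat\beta$ is again a Brownian bridge. Adding the Riemann sums of the two It\^o integrals below yields minus the covariation of $hf(\beta)$ and $\beta$. Thus
\[
\int_0^1hf'(\beta)\,dx=-\int_0^1hf(\beta)\,d\beta-\int_0^1\hat hf(\hat\beta)\,d\hat\beta .
\]
We have $d\beta_x=dB_x-\beta_x(1-x)^{-1}dx$ for a Brownian motion $B$. Since $\sigma_x^2\leq\frac14$,
\[
\E[f(\beta_x)^2]\leq C\sigma_x^{-1}\|f\|_w^2,\qquad\E[f(\beta_x)^2\beta_x^2]\leq C\sigma_x\|f\|_w^2 .
\]
Both $\sigma_x^{-1}$ and $\sigma_x^{1/2}(1-x)^{-1}$ are integrable. The It\^o isometry and Minkowski's inequality therefore give
\begin{equation}\label{eq:Jbound}
\E\big[\langle h,J_f(\beta)\rangle^2\big]\leq C\|h\|_\infty^2\|f\|_w^2 .
\end{equation}
Taking $h=e_k$ and summing against $k^{-2s}$ proves the first claim. For $f\in C_b^1(\R)$ we have $\Theta_f\in C_b^1(L)$ with derivative $J_f$, and $\|\Theta_f\|_{L^2(\mu)}\leq C\|f\|_w$. The second claim follows because the Malliavin derivative is closed.

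Assume \eqref{eq:modulus}, and let $f_t$ be the convolution of $f$ with a smooth mollifier supported in $[-t,t]$. Then $\|f-f_t\|_{L^2(\R)}\leq Ct^\vartheta$ and $\|f_t'\|_{L^2(\R)}\leq Ct^{\vartheta-1}$. Apply \eqref{eq:Jbound} to $f-f_t$ and Bessel's inequality to $f_t'(\beta)$. With $t=N^{-1/2}$ we obtain
\[
\E\sum_{k\leq N}\langle e_k,J_f(\beta)\rangle^2\leq C\big(Nt^{2\vartheta}+t^{2\vartheta-2}\big)\leq CN^{1-\vartheta}.
\]
Summation over dyadic blocks of $k$ completes the proof.
\end{proof}

By the chain rule, $\rho=\Psi(\Theta_f)$ is a bounded element of $\mathbb D^{1,2}$. The Gaussian IbPF, applied to $F\rho$, shows for $m=\rho\mu$ that
\begin{equation}\label{eq:ibpf-weights}
\Lambda_h(F)=\int_LF\,\Psi'(\Theta_f)\,\langle h,J_f\rangle\,d\mu\qquad\text{for all }h\in\cD,\ F\in C_b^1(L).
\end{equation}

For Bessel bridges we use a localized form of the ray argument of \cite{AR90}. It only involves directions supported where the path is positive.

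\begin{lemma}[Disintegration along Lines]\label{lem:lines}
Let $\delta>0$ and let $0\neq h\in C_c^2(0,1)$ be supported in $I$. For $y\in C_0$, define the open interval $U_y:=\{\tau\in\R\mid y+\tau h\in O_I\}$ and
\[
p_y(\tau):=\exp\Big(-\frac{\tau^2}2\|h'\|^2-\frac\kappa2\int_I(y_x+\tau h_x)^{-2}dx\Big),\qquad\tau\in U_y .
\]
There is a $\sigma$-finite measure $\Pi$, carried by paths $y$ with $U_y\neq\emptyset$ whose modulus of continuity on $I$ is $O(\omega)$, such that for all Borel $F\geq0$
\begin{equation}\label{eq:lines}
\int_{O_I}F\,dP^\delta=\int\!\!\int_{U_y}F(y+\tau h)\,p_y(\tau)\,d\tau\,\Pi(dy).
\end{equation}
Suppose that $F_n\in C_b^1(L)$, $F_n\to v$ in $L^2(P^\delta)$ and $DF_n\to Y$ in $L^2(P^\delta;L)$. Then for $\Pi$-a.e.\ $y$, the function $v_y(\tau):=v(y+\tau h)$ has a locally absolutely continuous version on $U_y$, with derivative $(Y(y+\tau h),h)$.
\end{lemma}

\begin{proof}
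Sample a path from $P^\delta$ and replace it on $I$ by a Brownian bridge with the same boundary values. Call the resulting law $\mathbb G$. By (B2), the restriction of $P^\delta$ to $O_I$ has $\mathbb G$-density $c(z)\ind_{O_I}(z)\exp(-\frac\kappa2\int_Iz^{-2})$, where $c$ depends only on the boundary values.

Under $\mathbb G$, the variable $\tau:=-(h'',z)/\|h'\|^2$ is centered Gaussian with variance $\|h'\|^{-2}$, and its covariance with $z_x$ is $h_x/\|h'\|^2$. This also holds conditionally on the path outside $I$. Hence $\tau$ is independent of $y:=z-\tau h$, and $c(z)=c(y)$. So \eqref{eq:lines} holds with $\Pi$ a constant multiple of $c$ times the law of $y$, restricted to $\{U_y\neq\emptyset\}$.

By \eqref{eq:lines}, along a subsequence, $F_n(y+\cdot\,h)$ and its derivative converge in $L^2(U_y,p_y\,d\tau)$ for $\Pi$-a.e.\ $y$. As $p_y$ is continuous and positive, they converge in $L^2_{\mathrm{loc}}(U_y)$. This gives the last claim.
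\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closable}]
Let $F_n\to0$ in $L^2(m)$ and $DF_n\to Y$ in $L^2(m;L)$.

If $m=\rho\mu$, the Gaussian IbPF gives, for $h\in\cD$ and $G\in C_b^1(L)$,
\[
\int\partial_hF_n\,G\rho\,dm=-\int F_n\big(\rho\,\partial_hG+2G\,\partial_h\rho+G\rho\,(h'',\cdot)\big)\,dm .
\]
The bracket lies in $L^2(m)$. Hence $\int(Y,h)G\rho\,dm=0$ for all $G$ and $h$, and $Y=0$ $m$-a.e.

If $m=P^\delta$, Lemma \ref{lem:lines} with $v=0$ shows that $(Y,h)=0$ a.e.\ on $O_I$ whenever $h\in C_c^2(0,1)$ is supported in $I$. Let $I$ run through the intervals with rational endpoints, and $h$ through a countable set which is dense in $L^2(I)$. It follows that, for $m$-a.e.\ $z$, the function $Y(z)$ vanishes a.e.\ on $\{x\mid z_x>0\}$. This set has full Lebesgue measure by (B1), so $Y=0$.

The remaining assertions follow from Subsection \ref{sec:DF}.
\end{proof}

\section{Integration by Parts Formulas for Bessel Bridges}
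In this section $m=P^\delta$ with $1\leq\delta<3$, and $h\in C_c^2(0,1)$ is supported in $I$. Constants may depend on $\delta$, $h$ and $I$. For bounded Borel $g:[0,\infty)\to\R$, define $T_g\in\cF^*$ by
\[
T_g(F):=\E\Big[F(R)\int_0^1h_x\,g(R_x)\,dx\Big].
\]
Our aim is to disintegrate $T_g$ over the levels of $R$ inside $\cF^*$, and to express $\Lambda_h$ through the result. On exponential functionals, formula \eqref{eq:ibpf-bessel} below is due to \cite{AZ20}. What the dynamics require, and what we prove, is convergence in the norm of $\cF^*$.

\subsection{Adapted Directions}
Let $1<\delta<3$, so that $\alpha>0$. For $0\leq y\leq x<1$ and a process $u$, put
\[
\eta_{y,x}:=\frac{1-x}{1-y}\exp\Big(-\alpha\int_y^xR_\xi^{-2}\,d\xi\Big)\in[0,1],\qquad V[u]_x:=\int_0^x\eta_{y,x}\,u_y\,dy .
\]
The next lemma is an instance of Bismut's method \cite{Bis81}. The role of $\eta$ as derivative of the Bessel flow is known, see e.g.\ \cite{EA18}.

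\begin{lemma}[IbPF in Adapted Directions]\label{lem:bismut}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost surely, $\int_\zeta^xR^{-2}=\infty$ for every zero $\zeta$ of $R$ and every $x>\zeta$.
\item If $u$ is bounded, progressively measurable and zero outside $I$, then for all $F\in C_b^1(L)$
\[
\E\big[(DF(R),V[u])\big]=\E\Big[F(R)\int_0^1u\,dB\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $R_\zeta=0$ and $R_{\zeta+\eps}>\sqrt\eps$. Integrating \eqref{eq:sde} from the last time in $[\zeta,\zeta+\eps]$ at which $R=\sqrt\eps$ gives $R_{\zeta+\eps}\leq(1+\alpha)\sqrt\eps+C\omega(\eps)$. Thus $R_{\zeta+\eps}\leq C'\omega(\eps)$ in any case, and $\int_{0+}\omega^{-2}=\infty$ yields the claim.

(ii) Let $\tau\downarrow0$ along a sequence, and put $M^\tau:=\exp(-\tau\int u\,dB-\frac{\tau^2}2\int u^2)$. By Girsanov's theorem and (B3), equation \eqref{eq:sde} driven by $B+\tau\int_0^\cdot u$ has a solution $R^\tau$, and
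\begin{equation}\label{eq:girsanov}
\E[F(R^\tau)M^\tau]=\E[F(R)].
\end{equation}
The process $\Delta^\tau:=(R^\tau-R)/\tau$ is locally absolutely continuous on $[0,1)$, starts at zero, and satisfies
\[
(\Delta^\tau)'=u-\Big(\frac{\alpha}{RR^\tau}+\frac1{1-x}\Big)\Delta^\tau\quad\text{a.e.}
\]
Hence $|\Delta^\tau|\leq\|u\|_\infty$, and in particular $R^\tau\to R$ uniformly.

Fix $x$ with $R_x>0$, let $\zeta$ be the last zero before $x$, and let $y\in(\zeta,x)$. Since $R$ is bounded away from zero on $[y,x]$, variation of constants gives
\[
\limsup_{\tau\downarrow0}\Big|\Delta^\tau_x-\int_y^x\eta_{\xi,x}u_\xi\,d\xi\Big|\leq\eta_{y,x}\|u\|_\infty .
\]
By (i), $\eta_{y,x}\to0$ as $y\downarrow\zeta$, and $\eta_{\xi,x}=0$ for $\xi\leq\zeta$. Thus $\Delta_x^\tau\to V[u]_x$, and $\Delta^\tau\to V[u]$ in $L$ by bounded convergence. Finally, \eqref{eq:girsanov} can be written as $\E[F(R^\tau)-F(R)]=\E[F(R^\tau)(1-M^\tau)]$. Divide by $\tau$ and use that $(1-M^\tau)/\tau\to\int u\,dB$ in $L^2$.
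\end{proof}

Let $q:(0,\infty)\to\R$ be a Borel function with $\sup_bb^2|q(b)|<\infty$, and let $w(b):=-\int_b^\infty q$. We define
\begin{align*}
Z_q&:=\int_I\Big(\frac{h_xR_x\,q(R_x)}{1-x}-h_x'\,w(R_x)\Big)dx,\\
S_q(F)&:=\E[F(R)Z_q]-\E\big[(DF(R),V[hq(R)])\big].
\end{align*}
For Borel $\phi:(0,\infty)\to[0,1]$ we set $[\phi]:=\int_0^\infty\phi(b)\,b^{-2}(b\wedge1)^\delta\,db$. Note that $[\phi]\leq[1]<\infty$.

\begin{lemma}[Properties of $S_q$]\label{lem:S}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|q(b)|\leq Kb^{-2}\phi(b)$, then $\|S_q\|_*\leq CK[\phi]^{1/4}$. Moreover, $\|S_q\|_*\leq C\|q\|_\infty$.
\item For $q_*(b):=\alpha b^{-2}$ we have $S_{q_*}=\Lambda_h$.
\item Let $g$ be bounded with compact support and $\int_0^\infty g(a)a^{\delta-1}da=0$. Then $S_q=T_g$ for $q(b):=2b^{1-\delta}\int_0^bg(a)a^{\delta-1}da$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|V[hq(R)]_x|\leq CK\,\Xi_x$, where
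\[
\Xi_x:=\int_{I\cap[0,x]}\alpha R_y^{-2}\phi(R_y)\exp\Big(-\alpha\int_y^xR^{-2}\Big)dy\leq1 .
\]
The bound by one holds because only $y$ after the last zero before $x$ contribute, and there the integrand is at most the $y$-derivative of the exponential.

Fix $y\in I$. By It\^o's formula, $x\mapsto R_x\exp(-\alpha\int_y^xR^{-2})$ is a local supermartingale up to the first zero of $R$ after $y$. From then on it vanishes, by Lemma \ref{lem:bismut}(i). It is therefore a nonnegative supermartingale starting from $R_y$. Together with (B1), this yields
\[
\E[R_x\Xi_x]\leq\alpha\int_I\E\big[R_y^{-1}\phi(R_y)\big]\,dy\leq C[\phi].
\]
Since $\Xi_x^2\leq(R_x\Xi_x)^{1/2}R_x^{-1/2}$ and $\E[R_x^{-1}]=C\sigma_x^{-1}$, we get $\E[\Xi_x^2]\leq C[\phi]^{1/2}\sigma_x^{-1/2}$. Hence
\[
\E\big[\|V[hq(R)]\|^2\big]\leq CK^2[\phi]^{1/2}.
\]

Next, $|Z_q|\leq CK\int_IR^{-1}$, and $\int_IR^{-1}$ has all moments by \eqref{eq:sde}. For $x\in I$, (B1) also gives
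\[
\E|w(R_x)|\leq K\int_0^\infty b^{-2}\phi(b)\,\Prob(R_x<b)\,db\leq CK[\phi],
\]
so that $\E|Z_q|\leq CK[\phi]$. Interpolation between $L^1$ and $L^4$ shows $\|Z_q\|_{L^2}\leq CK[\phi]^{1/3}$. The first bound now follows from the Cauchy--Schwarz inequality.

If $q$ is bounded, then $|V[hq(R)]|\leq C\|q\|_\infty$. As $\int h'=0$, we may replace $w$ by $w-w(0)$ in $Z_q$, which gives $|Z_q|\leq C\|q\|_\infty\int_IR$. This proves the second bound.

(ii) Let $h^\sharp_x:=h'_x+h_x/(1-x)$. If $R_x>0$ and $\zeta$ is the last zero before $x$, then on $(\zeta,x]$
\[
\partial_y(h_y\eta_{y,x})=\eta_{y,x}\big(h_y^\sharp+h_yq_*(R_y)\big).
\]
Integrating and using Lemma \ref{lem:bismut}(i), we find $V[h^\sharp]+V[hq_*(R)]=h$. Further, $Z_{q_*}=\alpha\int h^\sharp/R$ and $(h^\sharp)'-h^\sharp/(1-x)=h''$. So \eqref{eq:sde} gives $\int h^\sharp\,dB=-(h'',R)-Z_{q_*}$. By Lemma \ref{lem:bismut}(ii),
\[
S_{q_*}(F)=\E[F(R)Z_{q_*}]-\E[\partial_hF(R)]+\E\Big[F(R)\int h^\sharp\,dB\Big]=\Lambda_h(F).
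\]

(iii) The function $q$ is Lipschitz and compactly supported in $[0,\infty)$, with $q(0)=0$ and $\frac12q'(b)+\alpha q(b)/b=g(b)$ a.e. The It\^o--Tanaka formula for $h_xw(R_x)$ therefore reads
\[
\int_0^1hg(R)\,dx=Z_q-\int_0^1hq(R)\,dB .
\]
Multiply by $F(R)$, take expectations and apply Lemma \ref{lem:bismut}(ii).
\end{proof}

\subsection{Disintegration over the Levels}

\begin{proposition}[IbPFs in $\cF^*$]\label{prop:T}
Let $1\leq\delta<3$. There is a bounded continuous map $[0,\infty)\ni a\mapsto T^a\in\cF^*$ such that
\begin{equation}\label{eq:occ}
T_g=\int_0^\infty g(a)\,T^a\,a^{\delta-1}\,da
\end{equation}
for all bounded Borel $g$ with compact support. If $\delta=1$, then $a\mapsto T^{|a|}$ is of class $C^2$ on $\R$. If $\delta>1$, then
\begin{equation}\label{eq:ibpf-bessel}
\Lambda_h=\kappa\int_0^\infty(T^a-T^0)\,a^{\delta-4}\,da,
\end{equation}
where the integral converges absolutely in $\cF^*$.
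\end{proposition}

\begin{proof}
\emph{The case $\delta>1$.} Put $q_a(b):=-2b^{1-\delta}\ind_{\{b<a\}}$. For $0\leq a<a'$ we have
\[
|q_{a'}(b)-q_a(b)|\leq2(a')^{3-\delta}\,b^{-2}\,\ind_{[a,a')}(b).
\]
By Lemma \ref{lem:S}(i), the map $a\mapsto S_{q_a}$ is continuous, and
\begin{equation}\label{eq:rate}
\|S_{q_a}\|_*\leq Ca^{3-\delta+(\delta-1)/4}\quad\text{for }a\leq1 .
\end{equation}
It is also bounded, because $\|q_a-q_1\|_\infty\leq2$ for $a\geq1$. With $g_0:=\delta\ind_{[0,1]}$, which has integral one against $a^{\delta-1}da$, define
\[
T^0:=T_{g_0}-\int_0^\infty g_0(a)S_{q_a}a^{\delta-1}da,\qquad T^a:=T^0+S_{q_a}.
\]
Then \eqref{eq:occ} holds for $g_0$. If $g$ and $q$ are as in Lemma \ref{lem:S}(iii), then $\int g(a)q_a(b)a^{\delta-1}da=q(b)$. So \eqref{eq:occ} holds for such $g$ by Fubini's theorem, and for all $g$ by linearity.

The integral in \eqref{eq:ibpf-bessel} converges absolutely near zero by \eqref{eq:rate}, and near infinity since $\delta<3$. Moreover,
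\[
\kappa\int_0^\infty q_a(b)\,a^{\delta-4}\,da=-\frac{2\kappa}{3-\delta}\,b^{-2}=q_*(b).
\]
Thus \eqref{eq:ibpf-bessel} follows from Fubini's theorem and Lemma \ref{lem:S}(ii). In both applications of Fubini's theorem, the corresponding integral of absolute values is $O(b^{-2})$, for which $S_q$ is given by absolutely convergent integrals.

\emph{The case $\delta=1$.} Let $\lambda^a(dx)$ be the local time measure of $\beta$ at level $a\in\R$, normalized as an occupation density. Regard $\xi^a:=\int h\,d\lambda^a\in L^2(\mu)$ as an element of the dual of the domain $\cF^\mu$ of $\cE^\mu$. The diffusion of $\cE^\mu$ is the solution $u$ of the linear stochastic heat equation, which we take to be stationary.

Let $\Sigma$ be the covariance matrix and $n_{t,x,y}$ the density of $(u_0(x),u_t(y))$. The covariance of these two variables is $\frac12\int_t^\infty\mathsf G_r(x,y)\,dr$, which is nonnegative and largest at $t=0$. Hence $\det\Sigma\geq c|x-y|$ for $x,y\in I$. Conditioning on $u_0$ gives
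\[
\det\Sigma\geq\sigma_x^2\int_0^t\mathsf G_{2r}(y,y)\,dr\geq c\sqrt{t\wedge1}.
\]
The eigenvalues of $\Sigma$ are at most $\frac12$. By Fourier inversion, $n_{t,x,y}$ and its derivatives up to order four are therefore bounded by
\[
C(\det\Sigma)^{-5/2}\leq C\big(|x-y|+\sqrt{t\wedge1}\big)^{-5/2}.
\]
This bound is integrable against $e^{-t}\,dt\,dx\,dy$. Approximating the local times by mollified occupation times, we obtain
\[
(\xi^a,\xi^b)_{(\cF^\mu)^*}=\int_0^\infty e^{-t}\,\E[\xi^a(u_0)\xi^b(u_t)]\,dt=\int_0^\infty e^{-t}\!\iint h_xh_y\,n_{t,x,y}(a,b)\,dx\,dy\,dt .
\]
By dominated convergence, this kernel is bounded and of class $C^4$ in $(a,b)$. Hence $a\mapsto\xi^a\in(\cF^\mu)^*$ is bounded and of class $C^2$.

The map $F\mapsto F(|\cdot|)$ is an isometry from $\cF$ into $\cF^\mu$, see \cite[Section 5]{AZ20}. Therefore $T^a(F):=\int F(|z|)\,(\xi^a+\xi^{-a})(z)\,d\mu(z)$ has the stated regularity, and \eqref{eq:occ} is the occupation times formula for $\beta$.
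\end{proof}

\section{Vector Measures and Skorokhod Decompositions}
\subsection{Weighted Brownian Bridges}
As above, $\lambda^0$ is the local time measure of the Brownian bridge at zero, and $s\in[0,1]$.

\begin{theorem}[Sharp Form of the Skorokhod Decomposition]\label{thm:weights}
Let $\rho=\Psi(\Theta_f)$ be as in \eqref{eq:weights}, and let $X$ be the diffusion of $\rho\mu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\rho\in\BV(L,\cH^s)$ for all $s>\frac12$, and for all $s>\frac{1-\vartheta}2$ if \eqref{eq:modulus} holds. The representing vector measure is $\Psi'(\Theta_f)J_f\,\mu$.
\item For $h\in\cD$ and q.e.\ $z$, it holds $\Prob_z$-a.s.\ for all $t\geq0$ that
\[
(h,X_t-X_0)=W_t(h)+\frac12\int_0^t(h'',X_r)\,dr+\frac12\int_0^t\frac{\Psi'}{\Psi}\big(\Theta_f(X_r)\big)\,\langle h,J_f(X_r)\rangle\,dr .
\]
\item For q.e.\ $z$, the path $t\mapsto X_t$ is $\Prob_z$-a.s.\ continuous with values in $(C_0,\|\cdot\|_\infty)$. The same holds for the diffusion of $\rho^a\mu$.
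\item For the weights \eqref{eq:GR}, we have $\rho^+\in\BV(L,\cH^s)$ if and only if $s>\frac14$, and $\rho^a\in\BV(L,\cH^s)$ if and only if $s>\frac12$. Further, $\nu=\lambda^0\mu$, and $\|\nu\|$ is equivalent to $\mu$. In particular, its support is all of $C_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Combine \eqref{eq:ibpf-weights}, \eqref{eq:var} and Lemma \ref{lem:J}.

(ii) The Malliavin derivative of $\rho$ vanishes a.e.\ on $\{\rho=0\}$, see \cite[Proposition 1.3.16]{Nua06}. So \eqref{eq:ibpf-weights} reads $\Lambda_h(F)=\int Fb\,d(\rho\mu)$ with $b=\rho^{-1}\partial_h\rho\in L^1(\rho\mu)$, and (D1) applies.

(iii) Let $K_n$ be the ball of radius $n$ for the $\frac14$-H\"older norm in $C_0$. It is compact in $C_0$ and in $L$. The stationary linear equation stays in some $K_n$ on each bounded time interval, so $(K_n)$ is an $\cE^\mu$-nest \cite[Proposition IV.5.30]{MR92}. Since the weight is bounded, $\cF^\mu$ is mapped continuously onto a dense subspace of $\cF$. Hence $(K_n)$ is also a nest for the weighted form. Thus $X$ stays in some $K_n$ on each bounded time interval, and on $K_n$ the topologies of $L$ and $C_0$ agree.

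(iv) The function $f=\ind_{[0,\infty)}$ satisfies \eqref{eq:modulus} with $\vartheta=\frac12$, so (i) covers $s>\frac14$. Mollifying $f$ and using the continuity of local times shows $J_f=\lambda^0$. Since $C_b^1(L)$ separates finite signed measures, $\nu=\lambda^0\mu$. Almost surely $\lambda^0\neq0$, which gives the assertions on $\|\nu\|$.

By \eqref{eq:var}, it remains to show that $\|\lambda^0\|_{-1/4}=\infty$ almost surely. Choose $I$ with $\lambda^0(I)>0$. For $x,y\in I$ and $|x-y|^2\leq t\leq2$ we have $\mathsf G_t(x,y)\geq c_I\,t^{-1/2}$. Therefore
\[
\|\lambda^0\|_{-1/4}^2=c\int_0^\infty t^{-3/4}\!\iint\mathsf G_t(x,y)\,\lambda^0(dx)\lambda^0(dy)\,dt\geq c'\iint_{I\times I}\frac{\lambda^0(dx)\,\lambda^0(dy)}{|x-y|^{1/2}} .
\]
The Brownian zero set has vanishing $\frac12$-dimensional Hausdorff measure \cite{TW66}. A compact set with this property carries no nonzero measure of finite $\frac12$-energy \cite[Theorem 8.7]{Mat95}. So the right hand side is infinite.

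For $\rho^a$, \cite[Theorem 5.20]{GR26} gives $\Lambda_h(F)=h_a\int F\,d\mu^{(a)}$ with a finite measure $\mu^{(a)}\neq0$. By \eqref{eq:var}, we have $\rho^a\in\BV(L,\cH^s)$ if and only if $\sum_kk^{-2s}\sin^2(k\pi a)<\infty$, i.e.\ $s>\frac12$.
\end{proof}

\subsection{The Representation Problem}
We now turn to $m=P^\delta$. The proof below rests on the fact that a measure whose derivative along $h$ is a finite measure depends on shifts along $h$ in a Lipschitz way, cf.\ \cite[Chapter 3]{Bog10}.

\begin{theorem}[The Threshold $\delta=3$]\label{thm:dichotomy}
Let $\delta>0$, $m=P^\delta$ and $0\neq h\in C_c^2(0,1)$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a finite signed measure $\nu_h$ on $L$ with $\Lambda_h(F)=\int F\,d\nu_h$ for all $F\in\cF C_b^\infty$.
\item Equation \eqref{eq:fuk} is a Skorokhod decomposition, i.e.\ $(h,X)$ is a semimartingale for q.e.\ starting point.
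\item $\delta\geq3$.
\end{enumerate}
If $\delta<2$, then \textup{(a)} and \textup{(b)} even fail for every nonzero $h\in\cD$.
\end{theorem}

\begin{proof}
That (c) implies (a) and (b) is due to Zambotti \cite{Zam02,Zam03}. Let $\delta<3$, and assume (a) or (b). Replacing $h$ by $-h$ if necessary, we may suppose that $h$ is positive somewhere.

\emph{Step 1: A shift estimate.} We claim that there are $v_n\in\cF$ with $0\leq v_n\leq1$ and $v_n\to1$ in $\cF$, such that
\begin{equation}\label{eq:skor}
\Big|\int\partial_hF\;v_n\,dm\Big|\leq C_n\|F\|_\infty\qquad\text{for all }F\in\cF C_b^\infty .
\end{equation}
Under (a), take $v_n=1$. Under (b), take the nest from (D2). By the definition of a nest there are $v_n\to1$ in $\cF$, each vanishing outside some member of the nest. Truncating to $[0,1]$ does not increase the distance to $1$. With $u=(h,\cdot)$ we have
\[
2\cE^m(u,Fv_n)=\int\partial_hF\,v_n\,dm+\int F\,(Dv_n,h)\,dm,
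\]
so \eqref{eq:skor} follows from (D2).

Apply \eqref{eq:skor} to $F(\cdot+\tau h)$ and integrate over $\tau\in[0,\eps]$. This shows that $v_nm$ and its shift by $\eps h$ differ by at most $C_n\eps$ in total variation. Consequently, for Borel sets $\mathcal N$ and $\eps>0$,
\begin{equation}\label{eq:shift}
m(\mathcal N-\eps h)=0\quad\Longrightarrow\quad\int_{\mathcal N}v_n\,dm\leq C_n\eps .
\end{equation}

\emph{Step 2: The case $\delta<2$.} Choose $I$ with $h>0$ on $I$, and let $\mathcal N:=\{z\in C_0\mid\min_Iz=0\}$. Every path in $\mathcal N-\eps h$ takes a negative value, so \eqref{eq:shift} applies for all $\eps>0$. Hence $\int_{\mathcal N}v_n\,dm=0$ for all $n$, and thus $m(\mathcal N)=0$. This contradicts (B1). So far we have only used $h\in\cD$.

\emph{Step 3: The case $2\leq\delta<3$.} Now $\kappa<0$. Choose $I$ containing the support of $h$. Then $m(O_I)=1$, and we use the notation of Lemma \ref{lem:lines}; in particular $\Pi\neq0$. Since $h$ is positive somewhere, $U_y$ has a finite left endpoint $\tau_y$.

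The path $y+\tau_yh$ has a zero in $I$ and modulus of continuity $O(\omega)$ there. Hence $\int_I(y+\tau_yh)^{-2}=\infty$. As $\kappa<0$, Fatou's lemma gives
\begin{equation}\label{eq:blow}
p_y(\tau)\to\infty\quad\text{as }\tau\downarrow\tau_y,\qquad\text{for $\Pi$-a.e.\ }y .
\end{equation}
Also $p_y(\tau)\geq\exp(-\tau^2\|h'\|^2/2)$ on $U_y$. By Lemma \ref{lem:lines}, applied to $1-v_n$, we may therefore pass to a subsequence such that, for $\Pi$-a.e.\ $y$, $(v_n)_y\to1$ in $H^1$ on bounded subintervals of $U_y$. In particular, the boundary values exist and
\begin{equation}\label{eq:trace}
(v_n)_y(\tau_y+)\to1\quad\text{as }n\to\infty .
\end{equation}

On the other hand, \eqref{eq:shift} applies to $\mathcal N_\eps:=\{z\in O_I\mid z-\eps h\notin O_I\}$. By \eqref{eq:lines}, it reads
\[
\int\frac1\eps\int_{U_y\cap(\tau_y,\tau_y+\eps]}(v_n)_y(\tau)\,p_y(\tau)\,d\tau\,\Pi(dy)\leq C_n .
\]
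Let $\eps\downarrow0$. By Fatou's lemma and \eqref{eq:blow}, we must have $(v_n)_y(\tau_y+)=0$ for $\Pi$-a.e.\ $y$ and every $n$. This contradicts \eqref{eq:trace}.
\end{proof}

\begin{remark}[The Reflected Brownian Bridge]
For $\delta=1$, the right hand side of the IbPF of \cite{GV18} equals $-\Lambda_h$. Pairing a vector measure with $h$ always yields a finite signed measure. Hence the representation sought in \cite{GR26} does not exist, whatever the Hilbert space of directions, and even if bounded variation is not required. By (b), localizing along a nest does not help either.
\end{remark}

\subsection{The Renormalized Decomposition}
Recall the spaces $\mathcal C_t=L^2(\Prob_m;C[0,t])$ from (D3). Integrals and derivatives in the level $a$ are understood in these spaces.

\begin{theorem}[Bessel Equations with Local Times]\label{thm:renorm}
Let $1\leq\delta<3$, $m=P^\delta$ and $h\in C_c^2(0,1)$. There are continuous additive functionals $\ell^a(h)$, $a\geq0$, of $X$ with the following properties.
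\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $a\mapsto\ell^a(h)\in\mathcal C_t$ is continuous for each $t$. If $h\geq0$, then $\ell^a(h)$ is a PCAF. For bounded Borel $g$ with compact support,
\[
\int_0^t\!\!\int_0^1h_x\,g(X_r(x))\,dx\,dr=\int_0^\infty g(a)\,\ell^a_t(h)\,a^{\delta-1}\,da .
\]
\item If $1<\delta<3$, then $\Prob_m$-a.s.\ for all $t\geq0$,
\[
(h,X_t-X_0)=W_t(h)+\frac12\int_0^t(h'',X_r)\,dr+\frac\kappa2\int_0^\infty\big(\ell^a_t(h)-\ell^0_t(h)\big)\,a^{\delta-4}\,da,
\]
and the last integral converges absolutely.
\item If $\delta=1$, then $a\mapsto\ell^a(h)$ is of class $C^2$ with $\partial_a\ell^a(h)|_{a=0}=0$, and $\Prob_m$-a.s.\ for all $t\geq0$,
\[
(h,X_t-X_0)=W_t(h)+\frac12\int_0^t(h'',X_r)\,dr-\frac18\,\partial_a^2\ell^a_t(h)\Big|_{a=0}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\ell^a(h):=\Gamma(T^a)$ with $T^a$ from Proposition \ref{prop:T}. The bounded operator $\Gamma$ commutes with Bochner integrals and derivatives. So \eqref{eq:occ} and (D3) give the continuity and the occupation formula. If $h\geq0$, then \eqref{eq:occ} and continuity show that $T^a$ is a limit of positive functionals $T_g$, so $\ell^a(h)$ is a PCAF. This proves (i).

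Statement (ii) follows by applying $\Gamma$ to \eqref{eq:ibpf-bessel} and using \eqref{eq:Gamma}.

Let $\delta=1$. By Proposition \ref{prop:T}, the even map $a\mapsto\ell^{|a|}(h)$ is of class $C^2$, so its derivative vanishes at zero. Let $\varrho_\eps=\eps^{-1}\varrho(\cdot/\eps)$, where $\varrho$ is an even smooth probability density supported in $[-1,1]$. By \cite[Theorem 5.9]{AZ20},
\[
A_t^h=-\frac14\lim_{\eps\downarrow0}\int_0^t\big(h,\varrho_\eps''(X_r)\big)\,dr\qquad\text{in $\Prob_m$-probability.}
\]
By (i) and two integrations by parts, the time integral equals $\frac12\int_\R\varrho_\eps(a)\,\partial_a^2\ell_t^{|a|}(h)\,da$. This tends to $\frac12\partial_a^2\ell_t^a(h)|_{a=0}$, which proves (iii).
\end{proof}

\begin{remark}[Scope and Open Problems]
For $1\leq\delta<3$, each $\ell^a(h)$ is a difference of two PCAFs and so has bounded variation. By Theorem \ref{thm:dichotomy}, the renormalization in $a$ destroys this property for every $h\neq0$. Our local times are integrated against $h$, and we do not claim that they exist at a fixed point $x$. For $\delta<1$, the process exists and has no Skorokhod decomposition, but the equation conjectured in \cite{AZ20} remains unproved: there $\alpha<0$, so the flow is expanding and the bound $\Xi\leq1$ is lost. Uniqueness of solutions is not addressed for any $\delta<3$.
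\end{remark}

\end{document}
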